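\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A barrier approach to the Skorokhod embedding problem for Gaussian processes with arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Skorokhod embedding problem with free starting point for Gaussian processes whose drift is merely continuous. A law that can be embedded in Brownian motion by time $T$ can be embedded in Brownian motion with any continuous drift by time $CT$, where $C$ is universal. Drifts with derivative in $L^{4/3}$ admit no further laws in bounded time, and this exponent is sharp. A law has an integrable embedding for every drift if and only if it is sub-Gaussian. We also remove the smoothness assumptions from the embedding theorem of Fromm, Imkeller and Pr\"omel and extend it, with the optimal time bound, to all continuous Gaussian processes with positive covariance. No additional randomness is needed if the law has no atoms or the process oscillates at time zero.
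\end{abstract}

\noindent\emph{MSC 2020:} Primary: 60G40, 60G15; Secondary: 60J65.\smallskip\\
\emph{Key words and phrases: Bounded stopping time, Gaussian process, Non-linear drift, Root barrier, Shift inequality, Skorokhod embedding.}

\section{Introduction}

The Skorokhod embedding problem (SEP) asks for a stopping time at which a given process has a prescribed law $\nu$. For Brownian motion it goes back to Skorokhod \cite{Sko65}. Among the many later constructions, surveyed in \cite{Obl04}, those of Root \cite{Roo69} and Bass \cite{Bas83} are the relevant ones here. Linear drift is treated in \cite{Hal68,GF00,AHI08}. Bounded stopping times are studied in \cite{AS11,AHS15}, which give separate necessary and sufficient conditions in time-homogeneous settings.

Fromm, Imkeller and Pr\"omel \cite{FIP15} considered the processes
\begin{equation}\label{eq:G}
G_t=G_0+\int_0^t\alpha_s\dx s+\int_0^t\beta_s\dx W_s
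\end{equation}
with deterministic $\alpha$ and $\beta$, where $\beta$ is bounded away from zero. In the clock $H(t)=\int_0^t\beta_s^2\dx s$, this is a Brownian motion plus a function $\delta$ of time. Write $\nu$ as the image of the standard normal law under a non-decreasing map $g$. Their main result assumes that $g,g',g'',\delta,\delta',\delta''$ are Lipschitz continuous. It provides $c\in\R$ and a stopping time $\tau\le H^{-1}(L_g^2)$ with $c+G_\tau\sim\nu$, where $L_g$ is the Lipschitz constant of $g$. If only $g$ and $\delta$ are Lipschitz, they obtain a stopping time of a larger filtration. The proof extends the method of Bass by means of a forward-backward equation. Ankirchner, Engelhardt, Fromm and dos Reis \cite{AEFR20} carried it over to state-dependent coefficients. For \eqref{eq:G} they still need Lipschitz $g$ and $\delta$, and three bounded derivatives for a solution in the Brownian filtration.

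In this paper the drift is any continuous function, and we determine exactly which laws can be embedded whatever the drift is. We prove the following.
\begin{itemize}
\item \emph{No drift slows an embedding down by more than a universal factor.} If $\nu$ can be embedded in Brownian motion by time $T$, then it can be embedded in $W+\delta$ by time $CT$ for every continuous $\delta$. These laws are described by an explicit condition $\J(\nu)<\infty$. The condition is also necessary for each single drift with $\delta'\in L^{4/3}_{\rm loc}$, and $4/3$ cannot be lowered (Corollary \ref{cor:main}, Remark \ref{rem:43}).
\item The problem posed in \cite{FIP15} asks for an \emph{integrable} stopping time. It is solvable for every drift if and only if $\nu$ is sub-Gaussian (Theorem \ref{thm:int}).
\item For Lipschitz $g$, \emph{neither the Markov nor the semimartingale property is needed.} If $G$ is a continuous Gaussian process with constant $G_0$, arbitrary mean and $\operatorname{Cov}(G_t,G_T)>0$ on $(0,T]$, then the hitting time of a barrier embeds $\nu$ by time $T$ as soon as $L_g^2\le\operatorname{Var}G_T$ (Theorem \ref{thm:gauss}). This contains the main result of \cite{FIP15} and covers fractional Brownian motion with any drift.
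\end{itemize}
The last statement, and the fact that the first two hold in the Brownian filtration, require that $\nu$ has no atoms or that the process oscillates at time zero. This is automatic under the assumptions of \cite{FIP15} and cannot be omitted in general (Remark \ref{rem:hyp}).

Our approach starts from the barriers of Root, which are known to work for time-inhomogeneous diffusions without drift \cite{GOR15}. We estimate them with the Gaussian shift inequality, see Kuelbs and Li \cite{KL98}, because this inequality does not see the drift. To reach all admissible laws we cut $\nu$ into pieces and recombine them in pairs with a common starting point. This is a non-linear version of the decomposition into centred two-point laws used by Skorokhod and by Hall \cite{Hal68}.

Section \ref{sec:SEP} fixes the setting and outlines the method. Section \ref{sec:bar} develops the theory of barriers with free starting point. Section \ref{sec:sol} contains the weak solution, the strong solution and the optimality results. Appendix \ref{sec:app} shows how to remove additional randomness.

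\section{A barrier approach to the Skorokhod embedding problem}\label{sec:SEP}

Throughout, $\nu$ is a probability measure on $\R$ which is not a Dirac measure. The letter $C$ denotes universal constants that may change from line to line, and $|\mu|$ is the mass of a measure $\mu$. For a continuous process $G$ with $G_0=0$ we consider the problem
\begin{center}
\textbf{(SEP)}\quad find $c\in\R$ and a finite stopping time $\tau$ such that $c+G_\tau\sim\nu$.
\end{center}
A solution is \emph{strong} if $\tau$ is a stopping time for the usual augmentation of the filtration generated by $G$.

Let $G$ be as in \eqref{eq:G}, with $H$ strictly increasing and unbounded. Then $G\circ H^{-1}$ is a Brownian motion plus $\delta(t)=\int_0^{H^{-1}(t)}\alpha_s\dx s$, and stopping times of the two processes correspond via $H$. So it suffices to treat $W+\delta$. By a \emph{drift} we mean any continuous $\delta\colon[0,\infty)\to\R$ with $\delta(0)=0$. In a \emph{weak} solution for $W+\delta$, the time $\tau$ may be a stopping time of any filtration, on any probability space, for which $W$ is a Brownian motion. For strong solutions we use the following condition.

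\medskip\noindent
\textbf{Assumption (A):} $\nu$ has no atoms, or a.s.\ $G$ takes both signs in every interval $(0,\eps)$.
\medskip

By the law of the iterated logarithm, (A) holds for $G=W+\delta$ whenever $\delta(t)=O(\sqrt t)$ as $t\downarrow0$.

Let $F^{-1}$ be the left-continuous quantile function of $\nu$, let $\Phi$ be the standard normal distribution function, and put $g=F^{-1}\circ\Phi$. As $c$ is free, we may and do assume that $F^{-1}(1/2)=0$. Set
\[
q_+(k)=F^{-1}\big(1-\tfrac12e^{-k}\big),\qquad q_-(k)=-F^{-1}\big(\tfrac12e^{-k}\big),\qquad k\ge0,
\]
and $q_\pm(k)=0$ for $k<0$. These functions are non-decreasing, and $\nu$ is the sum of the images of the measure $\frac12e^{-k}\dx k$ on $[0,\infty)$ under $q_+$ and under $-q_-$. Define
\begin{equation}\label{eq:J}
\J(\nu)=\max_{q\in\{q_+,q_-\}}\ \sup_{k\in\R}\bigg[\sum_{n\ge0}\big(q(k+2^{-n})-q(k-2^{-n})\big)^2+\sum_{n\ge0}\frac{\big(q(k)-q(k-2^n)\big)^2}{2^n}\bigg].
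\end{equation}
The first sum measures how close $\nu$ comes to having a gap in its support. The second one measures its tails.

The construction has four steps.
\begin{enumerate}
\item For a smooth drift, decompose a finite sum of compactly supported measures into combinations of at most two of them, all embedded by barriers from the same starting point.
\item Bound the hitting time of a barrier in terms of the embedded measure alone.
\item Cut $\nu$ into pieces for which this bound is at most $C\J(\nu)$, and pass to the limit.
\item Remove the random choice between the barriers.
\end{enumerate}

\section{Barriers with free starting point}\label{sec:bar}

\subsection{Existence and pairing}

In this section $X=c+Z$, where $Z$ is \emph{regular} in the following sense: $Z=\eps W+V$ with $\eps>0$ and a process $V$ which is independent of $W$, starts at $0$ and has $C^1$ paths. Conditioning on $V$ shows that $Z$ leaves every bounded interval, and that on compact time intervals it has full support among the continuous paths starting at $0$. Moreover, immediately after any finite stopping time, $Z$ takes values both above and below its current one.

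\begin{definition}
A \emph{barrier} is a closed set $\B\subset[0,\infty]\times[-\infty,\infty]$ which contains $\{\infty\}\times[-\infty,\infty]$ and contains, with $(t,x)$, all $(t',x)$ for $t'\ge t$. Its hitting time is $\tau=\inf\{t\ge0:(t,X_t)\in\B\}$. The pair $(c,\B)$ is \emph{confined to} a compact interval $[a,b]$ if $c\in[a,b]$ and $(0,x)\in\B$ for all $x\notin(a,b)$. It is a \emph{barrier solution} for a finite measure $\mu\ne0$ if it is confined to some interval and $X_\tau\sim\mu/|\mu|$.
\end{definition}

Barriers form a compact space in the Hausdorff topology. The next lemma is the argument of \cite{Roo69}.

\begin{lemma}\label{lem:cont}
If $(c_n,\B_n)\to(c,\B)$ and all pairs are confined to $[a,b]$, then the hitting times satisfy $\tau_n\to\tau$ a.s.
\end{lemma}

\begin{proof}
Every finite limit point $t$ of $(\tau_n)$ has $(t,X_t)\in\B$, so $\liminf\tau_n\ge\tau$. Choose $(t_n,x_n)\in\B_n$ converging to $(\tau,X_\tau)$. For $\eta>0$ there are $s,s'\in(\tau,\tau+\eta)$ with $X_s<X_\tau<X_{s'}$. For large $n$ the path $c_n+Z$ visits $x_n$ between $s$ and $s'$, hence after $t_n$. Thus $\tau_n\le\tau+\eta$.
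\end{proof}

Given a grid $a=x_0<\dots<x_d=b$, a \emph{grid barrier} consists of the points required for confinement to $[a,b]$ and of half-lines $[\theta_i,\infty]\times\{x_i\}$ for $0<i<d$.

\begin{lemma}\label{lem:grid}
Every finite measure $\mu$ whose support is the grid has a solution by a grid barrier. Its starting point $c(\mu)$ is unique and depends continuously on $\mu$.
\end{lemma}

\begin{proof}
\textsc{Existence:} Let $|\mu|=1$ and $e_i=\PP(X_\tau=x_i)-\mu(\{x_i\})$. These functions of $(c,\theta)$ are continuous and sum to zero. Identify $[0,\infty]$ with $[0,1]$ by an increasing homeomorphism. Add $e_0-e_d$ to $c$, add $e_i$ to $\theta_i$, and project back onto $[a,b]\times[0,1]^{d-1}$. By Brouwer's theorem this map has a fixed point.

At $c=a$ we have $e_0>0>e_d$, and the reverse holds at $c=b$. So the fixed point has $a<c<b$ and $e_0=e_d$. If $\theta_i=\infty$, then $e_i<0$, so this does not occur at the fixed point. Hence $e_i\le0$ for $0<i<d$, with equality unless $\theta_i=0$. It follows that $e_0=e_d\ge0$. Both $a$ and $b$ are therefore reached with positive probability, which excludes $\theta_i=0$. So all $e_i$ vanish.

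\textsc{Uniqueness:} Let $(c,\theta)$ and $(c',\theta')$ be solutions with $c<c'$. Put $X=c+Z$ and $X'=c'+Z$. Since $\mu$ charges every grid point, $c,c'\in(a,b)$ and $\theta_i,\theta_i'\in(0,\infty)$. We define a shrinking open interval, starting with $(a,b)$. Go through the inner grid points in the order of the times $\theta_i\wedge\theta_i'$. If at this time $x_i$ lies in the current interval, make it the new lower end if $\theta_i\le\theta'_i$, and the new upper end otherwise. The final interval is some $(x_j,x_{j+1})$.

Neither process is stopped before it first leaves the shrinking interval. Let $E$ be the event that $X$ leaves it at the bottom, and $E'$ the event that $X'$ leaves it at the top. The lower end always belongs to the barrier of $X$, so $X_\tau\le x_j$ on $E$. Likewise $X'_{\tau'}\ge x_{j+1}$ on $E'$. Both stopped positions have law $\mu$, so $\PP(E)+\PP(E')\le1$. On the other hand, $X<X'$ gives $\PP(E\cup E')=1$. Finally $\PP(E\cap E')>0$: before the interval first shrinks, $Z$ can rise to a level between $b-c'$ and $b-c$ and then fall below $a-c$. This is a contradiction.

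Continuity of $c(\mu)$ follows from uniqueness, compactness and Lemma \ref{lem:cont}.
\end{proof}

We can now perform the \textbf{first step}.

\begin{lemma}\label{lem:pair}
Let $\mu_1,\dots,\mu_N$ be non-zero finite measures with compact support. There are $c\in\R$ and a finite decomposition $\sum_i\mu_i=\sum_m\rho_m$ such that each $\rho_m$ is a non-negative combination of at most two of the $\mu_i$ and has a barrier solution with starting point $c$. In particular, every compactly supported law has a barrier solution.
\end{lemma}

\begin{proof}
Suppose first that all $\mu_i$ have the same grid as support. Put $c_i=c(\mu_i)$. Let $P_c$ consist of $0$ and of the vectors $\lambda\in[0,\infty)^N$ with one or two non-zero coordinates and $c(\sum_i\lambda_i\mu_i)=c$. Let $S_c$ be the convex cone generated by $P_c$. By Carath\'eodory's theorem its elements are sums of $N$ elements of $P_c$, so $\{(c,\lambda):\lambda\in S_c\}$ is closed. We need a $c$ with $\one=(1,\dots,1)\in S_c$. By the intermediate value theorem,
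\begin{equation}\label{eq:ivt}
\text{if $c_i\le c\le c_j$, then $P_c$ contains a non-zero vector supported in $\{i,j\}$.}
\end{equation}

Let $L_c$ and $U_c$ be the cones of non-negative vectors supported in $\{i:c_i\le c\}$ and $\{i:c_i\ge c\}$, respectively. Take $s\in S_c$ with $s\le\one$ and maximal sum of coordinates. Then $\one-s\in L_c\cup U_c$ by \eqref{eq:ivt}. Thus the closed sets $\{c:\one\in S_c+L_c\}$ and $\{c:\one\in S_c+U_c\}$ cover $\R$. They contain $\max_ic_i$ and $\min_ic_i$, respectively, and so they have a common point $c$.

If $\one\notin S_c$, there is a linear functional $f$ with $f\le0$ on $S_c$ and $f(\one)>0$. Then $f$ takes a positive value on $L_c$ and on $U_c$. So it is positive at the $i$-th and at the $j$-th unit vector for some $i,j$ with $c_i\le c\le c_j$. This contradicts \eqref{eq:ivt}.

In general, approximate the $\mu_i$ weakly by measures with full support on grids of a fixed interval $[a,b]$. Along a subsequence the starting points, the $N$ vectors that sum to $\one$, and their barriers converge. Discard the vectors with limit $0$ and apply Lemma \ref{lem:cont} to the others.
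\end{proof}

\subsection{Estimates that do not depend on the drift}

Fix a barrier solution for a probability measure $\mu$, and a time $t_*>0$ with $\PP(\tau>t_*)>0$. Choose any component $I$ of the open set $\{x:(t_*,x)\notin\B\}$ such that $\PP(\tau>t_*,X_{t_*}\in I)>0$. For $t\le t_*$ let $I_t=(l_t,r_t)$ be the component of $\{x:(t,x)\notin\B\}$ that contains $I$. These intervals are bounded and decrease in $t$. Their ends are right-continuous because $\B$ is closed. We call $(I_t)$ a \emph{tube}.

Let $A_t$ be the set of continuous paths $\omega$ whose first exit time $\sigma$ from the tube satisfies $\sigma\le t$ and $\omega_\sigma\le l_\sigma$. Let $M_t$ be the set of paths that stay in the tube on $[0,t]$. No path is stopped before $\sigma$. After leaving at the bottom, it cannot cross $l_\sigma$ without being stopped, and similarly at the top. Hence
\[
u_t:=\PP(X\in A_t)=\PP(X_{t\wedge\tau}\le l_t),\qquad v_t:=\PP(X\in A_t\cup M_t)=\PP(X_{t\wedge\tau}<r_t).
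\]
Here $u$ increases from $u_0=0$, $v$ decreases from $v_0=1$, and $u_t<v_t$. For the same reason,
\begin{equation}\label{eq:levels}
u_t\le\mu((-\infty,l_t]),\qquad 1-v_t\le\mu([r_t,\infty)).
\end{equation}

\begin{lemma}\label{lem:shift}
Let $0\le s<t\le t_*$. Suppose that $X=\xi h+Y$ on $[0,t]$, where $\xi$ is standard normal and independent of the process $Y$, and $h\ge0$ is a continuous function with $h=0$ on $[0,s]$ and $h(t)>0$. Then
\[
u'=\frac{u_t-u_s}{v_s-u_s}\quad\text{and}\quad v'=\frac{v_t-u_s}{v_s-u_s}
\]
lie in $(0,1)$ and satisfy $\Phi^{-1}(v')-\Phi^{-1}(u')\le|I_t|/h(t)$.
\end{lemma}

\begin{proof}
Put $\eta=|I_t|/h(t)$ and let $\omega\in A_t\cup M_t$. The path $\omega-\eta h$ stays below the top of the tube up to time $\sigma\wedge t$, and at that time it is at or below the bottom. So $\omega-\eta h\in A_t$.

The event $\{X\in M_s\}$ depends on $Y$ only. Under $\PP'=\PP(\,\cdot\,|X\in M_s)$, the variable $\xi$ is thus still standard normal and independent of $Y$, and $\PP'(X\in A_t)=u'$. Therefore
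\[
v'\le\PP'(X-\eta h\in A_t)=\E'\big[\one_{\{X\in A_t\}}e^{-\eta\xi-\eta^2/2}\big]\le\Phi\big(\Phi^{-1}(u')+\eta\big).
\]
The last step holds because, among events of probability $u'$, the expectation is largest for $\{\xi\le\Phi^{-1}(u')\}$. Since $u'<v'$, the inequality also excludes $u'=0$ and $v'=1$.
\end{proof}

Let $g_\mu$ be defined from $\mu$ as $g$ is from $\nu$. Taking $s=0$ and using \eqref{eq:levels}, we see that $z_1=\Phi^{-1}(u_t)<z_2=\Phi^{-1}(v_t)$ are finite and
\begin{equation}\label{eq:key}
h(t)\,(z_2-z_1)\le|I_t|\le g_\mu(z_2+)-g_\mu(z_1).
\end{equation}
For $Z=W+\delta$ the lemma applies to all $s<t$, with $\xi=(W_t-W_s)/\sqrt{t-s}$ and $h(r)=(r-s)^+/\sqrt{t-s}$. In this case $h(t)=\sqrt{t-s}$.

For the \textbf{second step} we apply the lemma on all scales. Let $I$ be a non-empty bounded open interval with $0\notin I$. Let $I^\infty$ be the closed half-line adjacent to $I$ on the side away from $0$. We say that $I$ is \emph{of order $n\in\mathbb Z$} for a finite measure $\mu$ if
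\[
\mu(I^\infty)>0\quad\text{and}\quad\mu(I)\le\big(e^{2^n}-1\big)\mu(I^\infty).
\]
Define
\[
\K(\mu)=\sup\sum_n2^{-n^+}|I_n|^2,
\]
where the supremum runs over all families, indexed by finite subsets of $\mathbb Z$, such that $I_n$ is of order $n$ and $I_n\subset I_{n'}$ for $n<n'$. Then
\begin{equation}\label{eq:Ksum}
\K(\lambda\mu)=\K(\mu)\quad(\lambda>0),\qquad\K(\mu+\mu')\le2\K(\mu)+2\K(\mu').
\end{equation}
Indeed, $2(e^{2^n}-1)\le e^{2^{n+1}}-1$. So an interval of order $n$ for $\mu+\mu'$ is of order $n+1$ for the summand that gives more mass to $I^\infty$.

\begin{lemma}\label{lem:K}
Let $Z=W+\delta$ with a $C^1$ drift $\delta$. Every barrier solution for $\mu$ satisfies $\tau\le C\K(\mu)$ a.s.
\end{lemma}

\begin{proof}
Let $|\mu|=1$, suppose that $\PP(\tau>t_*)>0$, and take a tube. Put $\Lambda(u)=\log\frac u{1-u}$. The function $w_t=\Lambda(v_t)-\Lambda(u_t)$ is finite, positive and non-increasing on $(0,t_*]$. We claim that
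\begin{equation}\label{eq:half}
0<s<t\le t_*\text{ and }w_s\le2w_t\quad\Longrightarrow\quad t-s\le\frac{C|I_t|^2}{1\vee w_t}.
\end{equation}

Take $u',v'$ from Lemma \ref{lem:shift} and put $\eta=|I_t|/\sqrt{t-s}$. The logarithm of $(\Lambda^{-1})'$ is $1$-Lipschitz, so
\[
\eta\ge v'-u'=\frac{v_t-u_t}{v_s-u_s}\ge\frac{w_t}{w_s}e^{-w_s}\ge\tfrac12e^{-2w_t}.
\]
This proves \eqref{eq:half} if $w_t\le1$. Let $w_t>1$, and let $z$ be the distance from $0$ to $[\Phi^{-1}(u'),\Phi^{-1}(v')]$. Since $v'-u'\le e^{-z^2/2}$, we have $z^2\le6w_t$. Next, $u'/v'\le u_t/v_t$ and $(1-v')/(1-u')\le(1-v_t)/(1-u_t)$. Together with $(\Lambda\circ\Phi)'(x)\le C(1+|x|)$ this gives
\[
w_t\le\Lambda(v')-\Lambda(u')\le C\eta(1+z+\eta)\le C\eta(\sqrt{w_t}+\eta).
\]
Hence $w_t\le C\eta^2$, and \eqref{eq:half} follows.

The intervals $T_n=\{t:2^{n-1}<w_t\le2^n\}$ cover $(0,t_*]$. If $|T_n|>0$, then by \eqref{eq:half} there is $t_n\in T_n$ with $|T_n|\le C2^{-n^+}|I_{t_n}|^2$. The intervals $I_{t_n}$ increase with $n$. By \eqref{eq:levels}, both $I_{t_n}\cap(0,\infty)$ and $I_{t_n}\cap(-\infty,0)$ are empty or of order $n$. Summing over $n$ yields $t_*\le C\K(\mu)$.
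\end{proof}

\section{Solution to the Skorokhod embedding problem}\label{sec:sol}

\subsection{Weak solution}

Fix a drift $\delta$ and $C^1$ drifts $\delta_n$ converging to it locally uniformly. Suppose that for each $n$ we have finitely many barrier solutions for the process $W+\delta_n$, with a common starting point $c_n$. Select one of them at time $0$, at random and independently of $W$, and let $\tau_n$ be its hitting time. We call $(c_n,\tau_n)$ an \emph{approximating sequence} if $(\tau_n)$ is tight and the laws of $c_n+W_{\tau_n}+\delta_n(\tau_n)$ converge weakly to $\nu$. The next lemma is the usual compactness of randomized stopping times, cf.\ \cite{BC77}.

\begin{lemma}\label{lem:limit}
Along a subsequence of an approximating sequence, $c_n\to c$ and $\tau_n\to\tau$ in law, where $(c,\tau)$ is a weak solution for $W+\delta$.
\end{lemma}

\begin{proof}
The variables $W_{\tau_n}+\delta_n(\tau_n)$ are tight, so $(c_n)$ is bounded. Pass to a subsequence along which $c_n\to c$ and $(W,\tau_n)\to(W,\tau)$ in law. Then $c+W_\tau+\delta(\tau)\sim\nu$. The independence of $(W_{\cdot\wedge t},\tau_n\wedge t)$ and $W_{t+\cdot}-W_t$ passes to the limit. So $W$ is a Brownian motion for the right-continuous filtration generated by $(W_t,\tau\wedge t)$, and $\tau$ is a stopping time of this filtration.
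\end{proof}

We begin with integrable stopping times. The law $\nu$ is sub-Gaussian exactly if
\[
K:=\sup_{z\in\R}\frac{|g(z)-g(0)|}{1+|z|}<\infty .
\]

\begin{thm}\label{thm:int}
If $\nu$ is sub-Gaussian, then for every drift there is a weak solution with $\E[\tau]\le132K^2$. Otherwise there is a $C^\infty$ drift for which no weak solution exists, integrable or not.
\end{thm}

\begin{proof}
Let $K<\infty$, let $\xi$ be standard normal, and put $g_n(z)=g((-n)\vee z\wedge n)$. By Lemma \ref{lem:pair}, the law of $g_n(\xi)$ has a barrier solution for $W+\delta_n$. Put $t=4K^2$ and consider any tube with $t_*=t$. By \eqref{eq:key}, for all $z\in(z_1,z_2)$,
\[
|I_t|\le K(2+|z_1|+|z_2|)\le2K(1+|z|)+K(z_2-z_1)\le2K(1+|z|)+\tfrac12|I_t|.
\]
So $|I_t|\le4K(1+|z|)$. In each time step of length $|I_t|^2$, the process leaves $I_t$ with conditional probability at least $1/2$. Its mean exit time is thus at most $2|I_t|^2$. The probability of being in $I_t$ and not yet stopped at time $t$ is $\Phi(z_2)-\Phi(z_1)$. The intervals $(z_1,z_2)$ of different tubes are disjoint. Hence
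\[
\E[\tau_n]\le4K^2+32K^2\,\E[(1+|\xi|)^2]\le132K^2.
\]
Lemma \ref{lem:limit} and Fatou's lemma give the first claim.

Let $K=\infty$. By symmetry we may assume that $g(-z)/z$ is unbounded as $z\to\infty$. Then there are $x_n\ge n$ with $\nu((-\infty,-x_n])\ge e^{-x_n^2/n^2}$. Choose a smooth drift $\delta\ge0$ with $\delta(t)\ge x_nt$ whenever $t\ge n$. For any $c$ and all large $n$, splitting at time $n$ gives
\[
\PP\Big(\inf_t\big(c+W_t+\delta(t)\big)\le-x_n\Big)\le\PP\Big(\inf_t\big(W_t+\delta(t)\big)\le-\frac{x_n}2\Big)\le e^{-x_n^2/(8n)}+e^{-x_n^2}<e^{-x_n^2/n^2}.
\]
So $\nu$ cannot be embedded.
\end{proof}

We turn to the \textbf{third step}. Lemma \ref{lem:K} is not enough when applied to $\nu$ itself. On large scales, $\K$ involves the increments of $q_\pm$ on both sides of a point, whereas $\J$ involves only those towards the median. We therefore cut $\nu$ into pieces each of which ends at some quantile.

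\begin{lemma}\label{lem:cut}
If $\J(\nu)<\infty$, then $\nu$ is a sum of non-zero compactly supported measures $\mu_1,\mu_2,\dots$ with $\K(\mu_j)\le C\J(\nu)$, where $\mu_1$ is not concentrated at one point.
\end{lemma}

\begin{proof}
Write $\J=\J(\nu)$. We decompose the image of $\frac12e^{-k}\dx k$ under $q=q_+$. The other half of $\nu$ is treated in the same way. By \eqref{eq:J}, $q$ is continuous and $q(k)-q(k-1)\le\sqrt\J$ for all $k$.

\textsc{A modulus of continuity:} For an integer $j\ge0$ put
\[
d(r)=q(j)-q(j-r),\qquad\chi(s)=\sup_{r\ge1}d(r)\min(s/r,1),\quad s\ge0.
\]
The function $\chi$ is continuous, non-decreasing and subadditive, with $\chi(0)=0$ and $\chi\ge d$ on $[1,\infty)$. For $m\ge0$ we have $\chi(2^m)\le\sup_{n\ge m}2^{m-n}d(2^{n+1})$. Therefore
\begin{equation}\label{eq:chi}
\sum_{m\ge0}2^{-m}\chi(2^m)^2\le\sum_{n\ge0}4^{-n}d(2^{n+1})^2\sum_{m\le n}2^m\le4\J.
\end{equation}
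For integers $0\le i\le j$ let $s_{ij}$ be the least $s$ with $\chi(s)=q(j)-q(i)$. Then $0\le s_{ij}\le j-i$, and $s_{ij}$ is non-increasing in $i$. By subadditivity,
\begin{equation}\label{eq:mod}
q(i')-q(i)\le\chi(s_{ij}-s_{i'j}),\qquad i\le i'\le j.
\end{equation}

\textsc{The pieces:} Put $a_{ij}=\exp\big(-\frac34(j-i)+\frac14s_{ij}\big)$ and $a_i=\sum_{j\ge i}a_{ij}$. Then $1\le a_i\le3$. Define
\[
f_j(k)=\tfrac12e^{-k}\,a_{ij}/a_i\qquad\text{for }k\in[i,i+1),\ 0\le i\le j,
\]
and $f_j=0$ elsewhere. Let $\mu^{(j)}$ be the image of $f_j(k)\dx k$ under $q$. Since $\sum_jf_j(k)=\frac12e^{-k}$, these measures have the required sum.

On $[i,i+1)$, the function $f_j$ equals $e^{-3j/4}e^{(s_{ij}-i)/4}$ up to universal factors. This expression decreases at least geometrically in $i$. So $\bar f(k)=\int_k^\infty f_j$ satisfies $\bar f\le Cf_j$ on $[0,j+1)$, and $\bar f(i)$ is comparable to $f_j(i)$ for integers $0\le i\le j$.

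\textsc{The bound on $\K$:} Let $I$ be of order $n$ for $\mu^{(j)}$. Then $I=(q(k),q(k'))$, where $(k,k')=q^{-1}(I)$ satisfies $0\le k<k'<j+1$ and $\log(\bar f(k)/\bar f(k'))\le2^n$. From $\bar f\le Cf_j$ we obtain $k'-k\le C2^n$. In a nested family $(I_n)$ the preimages have a common point $k^*$. Thus
\[
\sum_{n\le0}|I_n|^2\le\sum_{n\le0}\big(q(k^*+C2^n)-q(k^*-C2^n)\big)^2\le C\J.
\]
For $n>0$ put $i=\lceil k\rceil$ and $i'=\lfloor k'\rfloor$. If $i>i'$, then $|I|\le\sqrt\J$. Otherwise $\bar f(i)/\bar f(i')\le e^{2^n}$, which gives $s_{ij}-s_{i'j}\le C2^n$. By \eqref{eq:mod} and subadditivity, $|I|\le2\sqrt\J+C\chi(2^n)$ in both cases. Now \eqref{eq:chi} yields $\sum_{n>0}2^{-n}|I_n|^2\le C\J$.

Finally, one of $q_\pm$ is not constant, so some piece is not concentrated at one point. Enumerate the pieces of both halves, starting with this one.
\end{proof}

\begin{thm}\label{thm:bdd}
If $\J(\nu)<\infty$, then for every drift there is a weak solution with $\tau\le C\J(\nu)$. The constant $C$ depends neither on $\nu$ nor on the drift.
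\end{thm}

\begin{proof}
Take the pieces of Lemma \ref{lem:cut}. For $n\ge2$ apply Lemma \ref{lem:pair} to $W+\delta_n$ and to the measures
\[
\mu_j+\frac{|\mu_j|}{|\mu_2|+\dots+|\mu_n|}\,\mu_1,\qquad2\le j\le n.
\]
We obtain $\mu_1+\dots+\mu_n=\sum_m\rho_m$ and barrier solutions for the $\rho_m$ with a common starting point. Each $\rho_m$ is a combination of at most three pieces. By \eqref{eq:Ksum} and Lemma \ref{lem:K}, all the hitting times are bounded by $C\J(\nu)$. Selecting the $m$-th barrier with probability proportional to $|\rho_m|$ gives an approximating sequence, and Lemma \ref{lem:limit} applies. For later use we note that $\rho_m/|\rho_m|\ge\mu_1$.
\end{proof}

\subsection{Strong solution}

The \textbf{fourth step} requires that no mass is stopped at time zero in the limit.

\begin{lemma}\label{lem:zero}
Let $Z^n\to G$ locally uniformly a.s., where all processes are continuous and start at $0$, and let $c_n\to c$. Let $\tau_n$ be the time at which $X^n=c_n+Z^n$ hits a barrier that is selected independently from finitely many. Suppose that $X^n_{\tau_n}$ converges in law to $\nu$ and that \textup{(A)} holds. Suppose also that for some $\eta>0$ and all large $n$, each of the barriers stops $X^n$ outside $[c_n-\eta,c_n+\eta]$ with probability at least $\eta$. Then
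\[
\lim_{s\downarrow0}\limsup_{n\to\infty}\PP(\tau_n\le s)=0.
\]
\end{lemma}

\begin{proof}
For every $\eps>0$ the upper limit is at most $\nu([c-\eps,c+\eps])+\PP(\sup_{[0,s]}|G|\ge\eps/2)$. This settles the case without atoms.

In the other case there are $0<s_0<t_0$ such that the following has probability greater than $1-\eta$: we have $|G|<\eta$ on $[0,t_0]$, and on $[s_0,t_0]$ the process $G$ takes values above $s_0$ and below $-s_0$. The same holds for $Z^n$ if $n$ is large. On this event, a barrier that meets $[0,s_0]\times[c_n-s_0,c_n+s_0]$ stops $X^n$ within distance $\eta$ of $c_n$. So none of our barriers meets this rectangle. Hence $\PP(\tau_n\le s)\le\PP(\sup_{[0,s]}|Z^n|\ge s_0)$ for $s\le s_0$, and the claim follows.
\end{proof}

\begin{thm}\label{thm:strong}
If \textup{(A)} holds for $G=W+\delta$, then the solutions in Theorems \ref{thm:int} and \ref{thm:bdd} can be taken to be strong, with the same bounds.
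\end{thm}

\begin{proof}
Both approximating sequences satisfy the last hypothesis of Lemma \ref{lem:zero}. In Theorem \ref{thm:int} there is one barrier for each $n$, and $\nu$ is not a Dirac measure. In Theorem \ref{thm:bdd} every embedded law dominates $\mu_1$, which is not concentrated at $c$. So the weak solutions have $\tau>0$ a.s., and Lemma \ref{lem:pure} applies.
\end{proof}

For Lipschitz $g$ a single barrier suffices, and very little is needed from the process.

\begin{thm}\label{thm:gauss}
Let $G$ be a continuous Gaussian process on $[0,T]$ with $G_0=0$, arbitrary mean and $\operatorname{Cov}(G_t,G_T)>0$ for $t\in(0,T]$. Assume \textup{(A)}, and let $g$ be Lipschitz continuous with $L_g^2\le\operatorname{Var}G_T$. Then there are $c\in\R$ and a barrier $\B$ such that
\[
\tau=\inf\{t>0:(t,c+G_t)\in\B\}
\]
satisfies $\tau\le T$ and $c+G_\tau\sim\nu$.

More generally, the conclusion holds under \textup{(A)} if $G=\xi h+Y$ and $L_g\le h(T)$. Here $\xi$ is standard normal, $Y$ is any continuous process independent of $\xi$ with $Y_0=0$, and $h$ is a continuous function with $h(0)=0$ and $h>0$ on $(0,T]$.
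\end{thm}

\begin{proof}
In the Gaussian case take $\xi=(G_T-\E G_T)/\sqrt{\operatorname{Var}G_T}$ and $h(t)=\operatorname{Cov}(G_t,\xi)$. So it suffices to prove the general statement.

\textsc{Approximation:} Extend $G$, $Y$ and $h$ continuously by constants outside $[0,T]$. With an auxiliary independent Brownian motion $W$ put
\[
Z^n_t=\frac1nW_t+n\int_{t-1/n}^tG_s\dx s,\qquad g_n(z)=\Big(1-\frac1n\Big)g\big((-n)\vee z\wedge n\big).
\]
The process $Z^n$ is regular. By Lemma \ref{lem:pair} it has a barrier solution $(c_n,\B_n)$ for the law of $g_n(\xi)$. The coefficient of $\xi$ in $Z^n_t$ is non-negative and equals $h(T)$ at $t=T+1/n$. The Lipschitz constant of $g_n$ is less than $h(T)$. So \eqref{eq:key} shows that $\tau_n\le T+1/n$ a.s., and we may add to $\B_n$ all points with $t\ge T+1/n$.

The variables $Z^n_{\tau_n}$ are tight, so $(c_n)$ is bounded. Pass to a subsequence with $c_n\to c$ and $\B_n\to\B$. Then $X^n=c_n+Z^n$ converges to $X=c+G$ locally uniformly. For a continuous path $\omega$ put $\tau(\omega)=\inf\{t>0:(t,\omega_t)\in\B\}\le T$ and $\Psi(\omega)=\omega_{\tau(\omega)}$. We have to show that $\Psi(X)\sim\nu$.

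\textsc{Passage to the limit:} Fix a sample point. Let $t^*>0$ be a limit point of $(\tau_n)$ and put $x^*=X_{t^*}$, so that $(t^*,x^*)\in\B$. We claim that
\begin{equation}\label{eq:sandwich}
\Psi(X-\eta h)\le x^*\le\Psi(X+\eta h)\qquad\text{for all }\eta>0.
\end{equation}
Let $0<t\le t^*$ and $y=X_t+\eta h(t)$, and suppose that $(t,y)\in\B$ and $y<x^*$. Then $X_t<y<X_{t^*}$, and in particular $t<t^*$. Choose $(t_n,y_n)\in\B_n$ converging to $(t,y)$. For infinitely many $n$ we have $t_n<\tau_n$ and $X^n_{t_n}<y_n<X^n_{\tau_n}$. Then $X^n$ hits $\B_n$ before $\tau_n$, which is absurd. This proves the right inequality in \eqref{eq:sandwich} if $\tau(X+\eta h)\le t^*$, where the case $\tau(X+\eta h)=0$ follows by letting $t\downarrow0$. If $\tau(X+\eta h)>t^*$, the path is above $x^*$ at time $t^*$ and cannot cross $x^*$ without being stopped. The left inequality is symmetric.

Translation of a measurable function is continuous in measure, and $\xi$ has a density and is independent of $Y$. Hence $\Psi(X\pm\eta h)\to\Psi(X)$ in probability as $\eta\downarrow0$, and a.s.\ along a sequence. By \eqref{eq:sandwich}, a.s.\ every positive limit point $t^*$ of $(\tau_n)$ has $X_{t^*}=\Psi(X)$. Consequently $\one_{\{\tau_n>s\}}|X^n_{\tau_n}-\Psi(X)|\to0$ a.s.\ for every $s>0$. Lemma \ref{lem:zero} applies because $\nu$ is not a Dirac measure. So $X^n_{\tau_n}\to\Psi(X)$ in probability, and $\Psi(X)\sim\nu$.
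\end{proof}

\begin{remark}
For \eqref{eq:G} we have $\operatorname{Cov}(G_t,G_T)=H(t)$, so we recover the bound $\tau\le H^{-1}(L_g^2)$ of \cite{FIP15}. For fractional Brownian motion with Hurst index $\gamma\in(0,1)$ plus any drift, we get $\tau\le L_g^{1/\gamma}$ under (A). If the variance of $G$ is largest at $T$, the condition $L_g^2\le\operatorname{Var}G_T$ is optimal. Indeed, by Gaussian concentration, a normal law with larger variance has heavier tails than $\sup_{[0,T]}G$.
\end{remark}

\subsection{Optimality}

\begin{thm}\label{thm:nec}
Let the drift $\delta$ be absolutely continuous on $[0,T]$. If there is a weak solution with $\tau\le T$, then
\[
\J(\nu)\le C\big(T+\|\delta'\|_{L^{4/3}[0,T]}^4\big).
\]
\end{thm}

\begin{proof}
Let $X=c+W+\delta$, where we may take $\delta$ to be constant after $T$. Put $R=T+\|\delta'\|_{4/3}^4$, which we assume to be finite, and $D=\sqrt T+\max\delta-\min\delta$. H\"older's inequality gives $D^2\le CR$. By symmetry it suffices to treat $q=q_+$. Recall that $\nu((q(k),\infty))\le\frac12e^{-k}\le\nu([q(k),\infty))$ for $k\ge0$.

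\textsc{The second sum in \eqref{eq:J}:} Let $\sigma(x)=\inf\{t:X_t\ge x\}$. With conditional probability greater than $2/3$, the process $W$ stays above $W_{\sigma(x+D)}-\sqrt T$ for a time $T$ after $\sigma(x+D)$. Hence
\[
\PP(\sigma(x+D)\le\tau)\le\tfrac32\,\nu((x,\infty)).
\]
Taking $x=0$ shows that $c<D$. Fix $k$. If $q(k)\le D$, the sum is at most $2D^2$. Otherwise put
\[
y_{-1}=q(k),\qquad y_n=q(k)\wedge\big(q(k-2^n)+D\big),\qquad\Delta_n=y_{n-1}-y_n\qquad(n\ge0),
\]
and let $\sigma_n=\sigma(y_n)\wedge T$. The event $E=\{\sigma(q(k))\le\tau\}$ has probability at least $\frac12e^{-k}$. The numbers $t_n=\E[\sigma_{n-1}-\sigma_n\,|\,E]$ sum to at most $T$.

Suppose that $\Delta_n>0$. The event $E_n=\{\sigma(y_n)\le\tau\}$ contains $E$, is known at time $\sigma_n$, and has probability at most $e^{2^n-k}$. For $\lambda>0$,
\[
\E\Big[\one_{E_n}\exp\Big(\lambda(W_{\sigma_{n-1}}-W_{\sigma_n})-\frac{\lambda^2}2(\sigma_{n-1}-\sigma_n)\Big)\Big]=\PP(E_n).
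\]
On $E$ the increment of $W$ is at least $\Delta_n-D$. Jensen's inequality under $\PP(\,\cdot\,|E)$ gives
\[
\lambda(\Delta_n-D)-\tfrac12\lambda^2t_n\le\log\frac{\PP(E_n)}{\PP(E)}\le2^{n+1}.
\]
Optimizing over $\lambda$ yields $((\Delta_n-D)^+)^2\le2^{n+2}t_n$, so $\sum_n2^{-n}\Delta_n^2\le CD^2$. Since $q(k)-q(k-2^n)\le D+\sum_{m\le n}\Delta_m$, Young's convolution inequality bounds the second sum by $CD^2$.

\textsc{Approximation of the drift:} Let $\phi$ be the non-increasing rearrangement of $|\delta'|$ with respect to the measure $|\delta'|\dx t$, and put $\mathcal E(\ell)=\int_\ell^\infty\phi(x)\dx x$. Replace $\delta'$ by $0$ on a set of $|\delta'|\dx t$-measure $\ell\wedge\|\delta'\|_1$ on which $|\delta'|$ is largest. This gives a drift $\delta^\ell$ with $\int|(\delta^\ell)'|^2\dx t=\mathcal E(\ell)$, whose increments differ from those of $\delta$ by at most $\ell$. We have $x\phi(x)^{1/3}\le\int\phi^{1/3}=\int|\delta'|^{4/3}$, and so
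\begin{equation}\label{eq:energy}
\int_0^\infty\ell\,\mathcal E(\ell)\dx\ell=\frac12\int_0^\infty x^2\phi(x)\dx x\le\frac12\|\delta'\|_{4/3}^4.
\end{equation}

\textsc{The first sum in \eqref{eq:J}:} It vanishes unless $k>-1$. Let $I_n=(q(k),q(k+2^{-n}))$ for $0\le n\le n_*$, where $n_*$ is arbitrary. The intervals $(q(k-2^{-n}),q(k))$ are handled by the same argument. We must show that $\sum_n|I_n|^2\le CR$. We already know that $|I_0|^2\le CR$, and we may assume that $|I_0|>0$. Put $p=\frac12e^{-k-1}$. Then $\nu(I_n)\le8p2^{-n}$. Each point of $I_0$ has $\nu$-mass at least $p$ on either side, so $X$ visits it by time $\tau$ with probability at least $p$.

For $j\ge0$ put
\[
\ell_j=2^{-j}|I_0|,\qquad N_j=\#\{n:\ell_j\le|I_n|<2\ell_j\},\qquad n_j=N_0+\dots+N_j.
\]
Let $U_j\subset I_0$ be the open interval of length $\ell_j$ with end point $q(k)$. Then $U_j\subset I_{n_j-1}$, so $\nu(U_j)\le16p2^{-n_j}$. Call $j$ \emph{heavy} if $N_j\ge C_0(1+\mathcal E(\ell_j/8))$, where the universal constant $C_0\ge10$ is chosen below. We have $\sum_n|I_n|^2\le4\sum_jN_j\ell_j^2$. By \eqref{eq:energy}, the indices that are not heavy contribute at most $CR$.

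Let $j$ be heavy and put $\theta_j=N_j\ell_j^2/C_0$. Let $\psi$ be the path that rests at the midpoint of $U_j$ for a time $\theta_j$, and then moves a distance $\ell_j$ in the direction of $q(k)$, at constant speed, in time $\ell_j^2$. For $f$ with $f(0)=0$, the Cameron--Martin theorem and the small ball estimate for $W$ give
\[
\PP\Big(\sup_{[0,t]}|W-f|\le r\Big)\ge\exp\Big(-\frac12\int_0^t|f'|^2\dx s-C\Big(1+\frac t{r^2}\Big)\Big).
\]
Apply this with $r=\ell_j/8$ and with $f$ given by the increments of $\psi$ minus those of $\delta^{\ell_j/8}$. It shows that $X$, started at any time from the midpoint of $U_j$, stays within $\ell_j/4$ of $\psi$ with probability at least
\[
\exp\big(-C(1+\mathcal E(\ell_j/8)+N_j/C_0)\big)\ge\exp(-2CN_j/C_0)\ge2^{-N_j/2},
\]
provided $C_0$ is large. On this event $X$ remains in $U_j$ for a time $\theta_j$, and afterwards visits the midpoint of every $U_{j'}$ with $j'>j$ before leaving $U_j$.

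Let $j_1<\dots<j_M$ be the heavy indices, if there are any, and put $j_{M+1}=j_M+1$. Let $S_1$ be the first visit to the midpoint of $U_{j_1}$. Let $S_{m+1}$ be the first visit to the midpoint of $U_{j_{m+1}}$ from time $S_m+\theta_{j_m}$ on. With $j=j_m$ we have shown that
\[
\PP(S_{m+1}\le\tau)\ge2^{-N_j/2}\,\PP(S_m\le\tau)-\nu(U_j).
\]
If $\PP(S_m\le\tau)\ge p2^{N_j-n_j}$, which holds for $m=1$, then the right side is at least $p2^{-n_j}(2^{N_j/2}-16)\ge p2^{-n_j}$. This implies the same hypothesis for $m+1$. By induction $\PP(S_{M+1}\le\tau)>0$. Hence $\sum_m\theta_{j_m}\le T$, and the heavy indices contribute at most $CT$.
\end{proof}

Combining Theorems \ref{thm:bdd}, \ref{thm:strong} and \ref{thm:nec} gives our main conclusion on bounded embeddings.

\begin{corollary}\label{cor:main}
The following are equivalent.
\begin{enumerate}
\item There is a bounded weak solution for every continuous drift.
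\item There is a bounded weak solution for some absolutely continuous drift with $\delta'\in L^{4/3}_{\rm loc}$.
\item $\J(\nu)<\infty$.
\end{enumerate}
If there is a weak solution with $\tau\le T$ for $\delta=0$, then there is one with $\tau\le CT$ for every continuous drift, where $C$ is universal. Under \textup{(A)} all these solutions can be taken to be strong.
\end{corollary}

For \eqref{eq:G} with $\beta$ bounded away from zero, we have $\int_0^{H(t)}|\delta'|^{4/3}=\int_0^t|\alpha|^{4/3}|\beta|^{-2/3}$. So $\J(\nu)<\infty$ is sufficient for every $\alpha\in L^1_{\rm loc}$ and necessary for every $\alpha\in L^{4/3}_{\rm loc}$.

\begin{remark}\label{rem:43}
The exponent $4/3$ is sharp. Let $\delta(t)=1-((1-t)^+)^{1/4}$, so that $\delta'\in L^p$ for all $p<4/3$. Start $X$ at $c=1$, stop it at its first zero or at time $1$, whichever comes first, and let $\nu$ be the resulting law, not yet centred at its median. Let $\ell\le1/2$ and $s=(2\ell)^4$. If $X_\tau\in(0,\ell]$, then $\tau=1$ and $X_{1-s}>0$, so $W_1-W_{1-s}<-\ell$. Hence $\nu((0,\ell])\le e^{-1/(32\ell^2)}$. With $u=\nu(\{0\})\in(0,1)$ and small $\eps$, this means
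\[
\big(F^{-1}(u+\eps)-F^{-1}(u)\big)^2\ge\frac1{32\log(1/\eps)}.
\]
At the value of $k$ corresponding to $u$, the first sum in \eqref{eq:J} diverges at least like the harmonic series. So $\J(\nu)=\infty$ although $\tau\le1$.
\end{remark}

\begin{remark}\label{rem:hyp}
Neither (A) nor the positivity of the covariance can be omitted.

Let $\delta(t)=t^{1/3}+t$. The probability $\eta$ that $W+\delta>0$ on $(0,\infty)$ is positive. Let $\nu$ spread mass $\eta/2$ uniformly over $[0,1]$ and put the rest at $0$. Then $g$ is Lipschitz and $\J(\nu)<\infty$. A bounded solution needs $c\ge0$, since otherwise the process can stay negative up to the time bound. A strong solution has $\tau>0$ a.s.\ by Blumenthal's law. Together these force $\nu((0,\infty))\ge\eta$, so there is no bounded strong solution.

Next let $G_t=W_t-4(t-1)^+W_1$ on $[0,2]$, so that $\operatorname{Var}G_2=10$, and let $g(z)=3z^+$. For the same reason as before, a solution with $\tau\le2$ needs $c\ge0$, and $c+W_1\ge0$ on $\{\tau>1\}$. Then $c+G_\tau\le5c+\max_{[0,2]}W$, whose tail is lighter than that of $\nu$.
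\end{remark}

\appendix
\section{Removal of additional randomness}\label{sec:app}

The idea of drawing random numbers from an initial piece of the Brownian path is taken from Beiglb\"ock, Nutz and Stebegg \cite[Proposition 3.9]{BNS22}, who treat stopping times bounded away from zero. We repeat it along a sequence of times tending to zero.

\begin{lemma}\label{lem:pure}
Let $W$ be a Brownian motion for some filtration, and let $\tau$ be a stopping time of this filtration with $0<\tau<\infty$ a.s. Then there is a stopping time $\tau'$ of the augmented filtration of $W$ such that $(\tau',W_{\tau'})\sim(\tau,W_\tau)$.
\end{lemma}

\begin{proof}
Choose $\infty=t_0>t_1>t_2>\dots\downarrow0$ with $\sum_{n\ge1}\PP(\tau\le t_n)<1$. Put $E_n=\{\tau>t_n\}$ and $W^n=W|_{[t_n,\infty)}$. Under $\PP_n=\PP(\,\cdot\,|E_n)$, the pair $(W_{t_{n+1}},W_{t_n})$ has a density. Inserting the first coordinate into its conditional distribution function gives a Borel function $U_n$ of this pair which under $\PP_n$ is uniform and independent of $W_{t_n}$. It is then independent of $W^n$ as well.

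For rational $t>t_n$, the conditional probability $\PP_n(\tau\le t\,|\,W^n)$ has a version $F^n_t$ which is a Borel function of $W|_{[t_n,t]}$, because later increments are independent of the past. Put
\[
\sigma_n=\inf\{t\in\mathbb Q:t>t_n,\ F^n_t>U_n\}.
\]
This is a stopping time of the augmented filtration of $W$ and a function of $W^{n+1}$. Under $\PP_n$ we have $(\sigma_n,W^n)\sim(\tau,W^n)$. In particular $\PP(\sigma_n\le t_{n-1})\le\PP(\tau\le t_{n-1})$. By the Borel--Cantelli lemma, there is a.s.\ a largest $n\ge1$ with $\sigma_n\le t_{n-1}$. Let $\tau'$ be the corresponding $\sigma_n$. It is the infimum of those $\sigma_n$ that satisfy $\sigma_n\le t_{n-1}$, and so it is a stopping time.

Fix $N$, and put $D_N=E_N$ and $D_{n-1}=D_n\cap\{\sigma_n>t_{n-1}\}$ for $1\le n\le N$. Define $\tau^N=\tau$ outside $E_N$ and $\tau^N=\sigma_n$ on $D_n\setminus D_{n-1}$. We claim that $\PP(D_n,W^{n+1}\in\cdot\,)=\PP(E_n,W^{n+1}\in\cdot\,)$ for $1\le n\le N$. This is trivial for $n=N$. If it holds for $n$, then
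\[
\PP\big(D_n,(\sigma_n,W^n)\in\cdot\,\big)=\PP\big(E_n,(\tau,W^n)\in\cdot\,\big).
\]
Restricting the first coordinate to $(t_{n-1},\infty)$ gives the claim for $n-1$. Restricting it to $(t_n,t_{n-1}]$ and summing over $n$ gives $(\tau^N,W_{\tau^N})\sim(\tau,W_\tau)$. Almost surely $\tau^N=\tau'$ for all large $N$, which completes the proof.
\end{proof}

\end{document}
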